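\documentclass[11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\varphi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}
\title[Mahler's inequality for $s$-concave functions without symmetry]{On Mahler's inequality for $s$-concave functions without symmetry, in every dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

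\begin{abstract}
We determine the minimum of the functional volume product
\[
\int_{\R^n}g(x)dx\int_{\R^n}\L_sg(y)dy
\]
over all $s$-concave functions $g$, with no symmetry or centering assumption, in every dimension $n$ and for every real $s\in(-1/n,1]$, $s\neq0$. We also find all the minimizers. There are three regimes. For $s>0$ the minimizers are powers of affine functions on simplices, and for $-1/(n+1)<s<0$ they are Pareto densities on orthants. At $s=-1/(n+1)$ a phase transition occurs, below which they are indicators of simplices. The proof uses the recently established Mahler inequality for general convex bodies, and uses it only in dimension $n+1$, whatever the value of $s$. For $s>1$ we find the minimum up to a factor $0.91$, uniformly in $n$.
\end{abstract}
\maketitle

\section{Introduction.}
The polar of a convex set $K\subset\R^d$ is $K^\circ=\{y;\ \langle x,y\rangle\le1,\ \forall x\in K\}$, and the volume product of $K$ is $|K||K^\circ|$, where $|\cdot|$ is Lebesgue measure. By the Blaschke-Santal\'o inequality, ellipsoids maximize this product among convex bodies with centroid at the origin. Mahler's two conjectures concern the minimum: it should be attained by the cube among centrally symmetric bodies, and by the simplex among all bodies. Both were settled in 2026, in the preprints \cite{OA1,OA2}. We shall use the second.

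\begin{theorem}[\cite{OA2}]\label{th:mahler}
If $K\subset\R^d$ is a convex body with the origin in its interior, then
\[
|K||K^\circ|\ge M_d:=\frac{(d+1)^{d+1}}{(d!)^2},
\]
with equality if and only if $K$ is a simplex with centroid at the origin.
\end{theorem}
For $d=2$ the inequality is due to Mahler \cite{Ma} and the equality case to Meyer \cite{Me}. The case $d=3$ was proved by Chen, Li, Xi and Xu \cite{CLXX}.

The functional versions of the problem are indexed by a real parameter $s$, following Borell's classification of convex measures \cite{Bo2}.

\begin{definition}
Let $s\ne0$. A function $g:\R^n\to\R_+$ is $s$-concave if the set $\{g>0\}$ is convex and, on this set, $g^s$ is concave (when $s>0$) or convex (when $s<0$). Its $s$-polar and its volume product are
\[
\L_sg(y)=\inf_{\{x;\ g(x)>0\}}\frac{(1-s\langle x,y\rangle)_+^{1/s}}{g(x)}\qquad\hbox{and}\qquad P_s(g)=\int_{\R^n}g\int_{\R^n}\L_sg,
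\]
where $0^{1/s}=+\infty$ for $s<0$.
\end{definition}
We always assume that $s>-1/n$ and $0<\int g<+\infty$; the second integral may be infinite. We call $g$ and $g_0$ \emph{equivalent} if $g=c\,g_0\circ A$ almost everywhere, for some $c>0$ and some invertible linear map $A$. Equivalent $s$-concave functions have the same volume product. We write
\[
\pi_n(s)=(1+s)(1+2s)\cdots(1+ns).
\]

For even functions, Fradelizi and Nakhle \cite{FN} state the conjectured bound $P_s(g)\ge4^n/\pi_n(s)$. They complete its proof for $n=1$, and obtain sharp inequalities for $n=2$ when $1/s$ is an integer. Unconditional functions are treated in \cite{BF,FGSZ}. The present paper deals with the other half of Mahler's problem, in which $g$ has no symmetry.

Here the following was known. The limit $s=0$ is the inequality $\int e^{-\f}\int e^{-\f^*}\ge e^n$, where $\f^*$ is the Legendre transform of the convex function $\f$. Fradelizi and Meyer \cite{FM08} conjectured it, proved it for $n=1$, and reduced it to Theorem \ref{th:mahler} for all $d$; so it now holds in general \cite{OA2}. The case $n=1$, $s>0$ was studied by Meyer and Reisner \cite{MR} and by Fradelizi and Meyer \cite{FM10}, and we claim nothing new there. When $1/s\in\N$, one can lift $g$ to a convex body of dimension $n+1/s$, as in \cite{AKM,BF,FN}, and Theorem \ref{th:mahler} gives the sharp bound. To our knowledge, for $n\ge2$ the minimum was not known for any other value of $s$, in particular for any $s<0$.

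Our first main result concerns positive $s$.

\begin{theorem}\label{th:pos}
Let $n\ge1$, $0<s\le1$, and let $g:\R^n\to\R_+$ be $s$-concave with $0<\int g<+\infty$. Then
\begin{equation}\label{eq:pos}
P_s(g)\ge\frac{(1+(n+1)s)^{n+1+\frac1s}}{(1+s)^{1+\frac1s}\,\pi_n(s)^2},
\end{equation}
with equality if and only if $g$ is equivalent to
\[
\big(1+s-s(x_1+\cdots+x_n)\big)_+^{1/s}\,\1_{[-1,+\infty)^n}(x).
\]
\end{theorem}
For $s>1$ the same function still gives equality in \eqref{eq:pos}, but we do not prove that it is a minimizer. In that range we obtain \eqref{eq:pos} only with its right-hand side multiplied by $0.91$; see Proposition \ref{prop:large}.

Our second main result settles the whole negative range. Neither the constant nor the minimizers are given by a single formula.

\begin{theorem}\label{th:neg}
Let $n\ge1$, $-\frac1n<s<0$, and let $g:\R^n\to\R_+$ be $s$-concave with $0<\int g<+\infty$. Then
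\[
P_s(g)\ge
\begin{cases}
\dfrac{(1+ns)^{n+\frac1s}}{\pi_n(s)^2}&\hbox{if }\ -\frac1{n+1}\le s<0,\\[4mm]
\dfrac{(n+1)^{n+1}}{n!\,\pi_n(s)}&\hbox{if }\ -\frac1n<s\le-\frac1{n+1}.
\end{cases}
\]
Let $\Delta\subset\R^n$ be a simplex with centroid at the origin, and let $\|\cdot\|_\Delta$ be its gauge. Equality holds if and only if $g$ is equivalent to
\begin{itemize}
\item[(i)] $\big(1-s(x_1+\cdots+x_n)\big)^{1/s}\,\1_{[-1,+\infty)^n}(x)$, when $s>-\frac1{n+1}$;
\item[(ii)] $(1+\langle x,w\rangle)^{-n-1}\,\1_{\{\|x\|_\Delta\le1+\langle x,w\rangle\}}$ for some $w\in\Delta^\circ$, when $s=-\frac1{n+1}$;
\item[(iii)] $\1_\Delta$, when $s<-\frac1{n+1}$.
\end{itemize}
\end{theorem}
At the critical exponent the two constants agree, and the family (ii) connects the minimizers of the two neighboring regimes: one gets (iii) for $w=0$ and (i) when $w$ is a vertex of $\Delta^\circ$.

For $s<0$ the transform $\L_s$ is an involution only on a subclass of the $s$-concave functions, see \cite{Ro,FGSZ,FN}. As in \cite{FN}, let $\F$ be the set of convex functions $f:\R^n\to(0,+\infty)$ which tend to $+\infty$ at infinity and for which $t\mapsto f(tx)/t$ is non-increasing on $(0,+\infty)$, for every $x$. On this subclass the minimum is larger.

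\begin{corollary}\label{cor:F}
Let $-\frac1{n+1}\le s<0$ and $g^s\in\F$. Then
\[
P_s(g)\ge\frac{(1-s)^{1-\frac1s}\,(1+(n-1)s)^{n-1+\frac1s}}{\pi_n(s)^2},
\]
and this bound is attained.
\end{corollary}

Let us describe the proof. Following \cite{FGSZ,FN}, we write $P_s(g)$ as the volume product of a convex body $B\subset\R^{n+1}$ for the weight $t^{a-1}$, where $t$ is the last coordinate and $a>0$ depends on $s$. We then apply Theorem \ref{th:mahler} to a two-parameter family of projective images of $B$. This gives a family of inequalities in which only the volumes of the horizontal sections of $B$ and $B^\circ$ appear. Finally, we compare these sections with those of cones, in a way that keeps the weighted volumes fixed and preserves the inequalities. Projective images were used in Mahler's problem by Klartag \cite{Kl}. The comparison is a sign-change argument of the classical kind found in \cite{KN,Bo1,ENT}. Theorems \ref{th:pos} and \ref{th:neg} require Theorem \ref{th:mahler} only for $d=n+1$; thus for $n=2$ they rest on \cite{CLXX} alone.

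Section 2 contains the construction of $B$ and the tools common to both signs of $s$. Section 3 treats $s>0$ and Section 4 treats $s<0$.

\section{The associated convex bodies and their sections.}
Points of $\R^{n+1}=\R^n\times\R$ are written $(x,t)$, or $(y,u)$ on the polar side, and $e=(0,1)$. For $a>0$ we set
\[
\mu_a(A)=\int_{A\cap\{t>0\}}t^{a-1}dxdt,\qquad
\beta_a=\int_0^1t^{a-1}(1-t)^ndt=\frac{n!}{a(a+1)\cdots(a+n)}.
\]
A convex body $B\subset\R^n\times[0,+\infty)$ is \emph{admissible} if $0\in B$ and the interior of $B$ meets the axis $\R e$. It is \emph{down-closed} if $(x,t)\in B$ implies $(x,0)\in B$.

\begin{lemma}\label{lem:basic}
Let $B\subset\R^n\times[0,+\infty)$ be closed and convex, with $0<\mu_a(B)<+\infty$. Then $B$ is a convex body. If its interior does not meet $\R e$, then $\mu_a(B^\circ)=+\infty$.
\end{lemma}
\begin{proof}
The set $B$ contains a closed ball $U\subset\{t>0\}$. If $B$ were unbounded, it would contain $U+\R_+z$ for some $z\ne0$ with $\langle z,e\rangle\ge0$. Since $a>0$, this set has infinite $\mu_a$-measure. Hence $B$ is a convex body, and $B^\circ$ contains a ball $U'$ centered at the origin. If the interior of $B$ misses $\R e$, separation gives $y_0\neq0$ such that $\langle x,y_0\rangle\le0$ for all $(x,t)\in B$. Then $B^\circ\supset U'+\R_+(y_0,0)$, which has infinite measure.
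\end{proof}

Let $g$ be $s$-concave with $0<\int g<+\infty$. We put $m=1/|s|$, $S=\{g>0\}$ and $f=g^s$ on $S$.

\subsection{Case $s>0$.}
Let $a=m$ and
\[
B=\overline{\{(x,t);\ x\in S,\ 0\le t\le f(x)\}}.
\]
This set is convex and $\int g=m\,\mu_a(B)$. For $u>0$, one has $(y,u)\in B^\circ$ if and only if $\langle x,y\rangle+uf(x)\le1$ on $S$, that is, $u\le\L_1f(y)$. Since $\L_sg(y)=(\L_1f(y/m))^m$, we get $\int\L_sg=m^{n+1}\mu_a(B^\circ)$. The body $B$ is down-closed, so it contains the origin as soon as it meets the axis.

\subsection{Case $-\frac1n<s<0$.}
Let $a=m-n>0$ and
\[
B=\overline{\{(tx,t);\ x\in S,\ 0<t\le1/f(x)\}}.
\]
This set contains the origin, and it is convex because $(x,t)\mapsto tf(x/t)$ is convex. The map $(x,t)\mapsto(tx,t)$ has Jacobian $t^n$, so $\int g=m\,\mu_a(B)$. Moreover
\begin{equation}\label{eq:polarneg}
B^\circ=\{(y,u);\ \langle x,y\rangle+u\le f(x),\ \forall x\in S\}.
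\end{equation}
Let $\M f(y)=\sup_{x\in S}(1+\langle x,y\rangle)_+/f(x)$. For $u>0$, one has $(uy,u)\in B^\circ$ if and only if $u\,\M f(y)\le1$. Hence $\int(\M f)^{-m}=m\,\mu_a(B^\circ)$. Since $\L_sg(y)=(\M f(y/m))^{-m}$, we get again $\int\L_sg=m^{n+1}\mu_a(B^\circ)$.

\medskip
For both signs of $s$, the body $B$ determines $g$ almost everywhere and conversely, and
\begin{equation}\label{eq:dictionary}
P_s(g)=m^{n+2}\mu_a(B)\mu_a(B^\circ),\qquad \frac{\beta_a}{n!}=\frac1{m^{n+1}\pi_n(s)}.
\end{equation}
By Lemma \ref{lem:basic}, either $B$ is admissible or $P_s(g)=+\infty$. So it is enough to consider admissible bodies.

\subsection{Projective images.}
Let $B$ be admissible. We set
\[
W(t)=|\{x;\ (x,t)\in B\}|,\qquad H(u)=|\{y;\ (y,u)\in B^\circ\}|,
\]
\[
T=\max\{t;\ (x,t)\in B\},\qquad T'=\max\{u;\ (y,u)\in B^\circ\}.
\]
The set $B^\circ$ is unbounded, since $B^\circ-\R_+e\subset B^\circ$. However, $B$ contains a set $\{(x,t_0);\ |x|\le\varepsilon\}$ with $t_0,\varepsilon>0$, so $\varepsilon|y|+t_0u\le1$ on $B^\circ$. Therefore $H$ is finite and $T'$ is well defined. By the bipolar theorem, $B\cap\R e=[0,e/T']$. In particular $TT'\ge1$, and $re$ is interior to $B$ for $0<r<1/T'$. By Brunn's theorem, $W^{1/n}$ is concave on $[0,T]$ and $H^{1/n}$ is concave on $(-\infty,T']$. Both are positive in the interior of these intervals. For $0<r<1/T'$ let
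\[
\Phi(r)=\int_{-\infty}^{T'}\frac{H(u)}{(1-ru)^{n+2}}du.
\]

\begin{lemma}\label{lem:proj}
Let $B$ be admissible, $0<r<1/T'$ and $-\infty<\rho<1/T$. Then
\[
(1-r\rho)^{n+2}\,\Phi(r)\int_0^T\frac{W(t)}{(1-\rho t)^{n+2}}dt\ge M_{n+1}.
\]
If equality holds, then $B$ is a simplex.
\end{lemma}
\begin{proof}
The change of variables below is classical, see \cite{MW,FGSZ}; we give it because the origin lies on the boundary of $B$. For $c\in\R$, the projective map $F_c(z)=z/(1-c\langle z,e\rangle)$ is defined on $\{c\langle z,e\rangle<1\}$. Its inverse is $F_{-c}$ and its Jacobian is $(1-c\langle z,e\rangle)^{-n-2}$. Thus $K=F_\rho(B)$ is a convex body containing $0$, and
\[
|K|=\int_0^T\frac{W(t)}{(1-\rho t)^{n+2}}dt,\qquad K^\circ=B^\circ-\rho e.
\]
The point $F_\rho(re)=r'e$, where $r'=r/(1-r\rho)$, is interior to $K$. Hence $K^\circ$ lies in the domain of $F_{r'}$. One has
\[
(K-r'e)^\circ=\{w;\ \langle z,w\rangle\le1+r'\langle e,w\rangle,\ \forall z\in K\}.
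\]
Taking $z=0$, we see that this set lies in the half-space $\{1+r'\langle e,w\rangle\ge0\}$. Its intersection with the open half-space is $F_{r'}(K^\circ)$. Therefore
\[
|(K-r'e)^\circ|=\int_{B^\circ}\frac{dydu}{(1-r'(u-\rho))^{n+2}}=(1-r\rho)^{n+2}\Phi(r).
\]
We conclude by applying Theorem \ref{th:mahler} to $K-r'e$. If $K$ is a simplex, so is $B=F_{-\rho}(K)$.
\end{proof}

\subsection{Comparison with cones.}
For $\alpha,b>0$ let $v_{\alpha,b}(t)=\alpha(1-t/b)_+^n$, $t\in\R$. This is the section function of a cone with apex at height $b$, and $\int_0^bt^{a-1}v_{\alpha,b}(t)dt=\beta_a\alpha b^a$. Differentiating $\big(\frac{1-t/b}{1-\rho t}\big)^{n+1}$, we find
\begin{align}
\int_0^b\frac{v_{\alpha,b}(t)}{(1-\rho t)^{n+2}}dt&=\frac{\alpha b}{(n+1)(1-\rho b)}&&\hbox{for }\rho b<1,\label{eq:cone1}\\
\int_{-\infty}^b\frac{v_{\alpha,b}(t)}{(1-\rho t)^{n+2}}dt&=\frac{\alpha b}{(n+1)(1-\rho b)(\rho b)^{n+1}}&&\hbox{for }0<\rho b<1.\label{eq:cone2}
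\end{align}

\begin{lemma}\label{lem:comp}
Let $a,\tau>0$, and let $I$ be either $[0,\tau]$ or $(-\infty,\tau]$. Let $V:I\to\R_+$ be positive in the interior of $I$, with $V^{1/n}$ concave on $I$. Extend $V$ by $0$ to $(\tau,+\infty)$.
\begin{itemize}
\item[(i)] There exist $\alpha>0$ and $b\ge\tau$ such that $\int_0^\tau t^{a-1}V(t)dt=\beta_a\alpha b^a$, $V\le v_{\alpha,b}$ on $I\cap(-\infty,0]$, and
\begin{equation}\label{eq:comp}
\int_0^bt^{a-1}k(t)V(t)dt\le\int_0^bt^{a-1}k(t)v_{\alpha,b}(t)dt
\end{equation}
for every convex $k:(0,b]\to\R$ with $t^{a-1}k(t)$ integrable. If $k$ is strictly convex, equality in \eqref{eq:comp} forces $V=v_{\alpha,b}$ almost everywhere on $(0,+\infty)$.
\item[(ii)] If $V(0)>0$ and $\alpha=V(0)$, there exists $b\ge\tau$ such that $\int_0^\tau t^{a-1}V(t)dt=\beta_a\alpha b^a$, $V\le v_{\alpha,b}$ on $I\cap(-\infty,0]$, and \eqref{eq:comp} holds for every non-decreasing $k:(0,b]\to\R$ with $t^{a-1}k(t)$ integrable.
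\end{itemize}
\end{lemma}
\begin{proof}
Write $D=V-v_{\alpha,b}$. In case (i), choose $\alpha$ and $b$ so that
\begin{equation}\label{eq:moments}
\int_0^{\infty}t^{a-1}D(t)dt=0\qquad\hbox{and}\qquad\int_0^\infty t^aD(t)dt=0.
\end{equation}
This is possible, since it amounts to prescribing $\alpha b^a$ and $\alpha b^{a+1}$. In case (ii), choose $b$ so that the first of these equations holds.

Suppose that $D=0$ almost everywhere on $(0,+\infty)$. Then $b=\tau$, and the concave function $V^{1/n}$ agrees on $(0,\tau)$ with the affine function $\alpha^{1/n}(1-t/b)$. It lies below this function on $I$, and all the assertions follow. We assume from now on that this is not the case. The function $V^{1/n}-v_{\alpha,b}^{1/n}$ is concave on $I$, so $J=\{t\in I;\ D(t)>0\}$ is an interval, and $D\le0$ outside $J$. By the first equation in \eqref{eq:moments}, $J\cap(0,+\infty)$ has endpoints $0\le t_1<t_2\le\tau$. Notice that, if $b<\tau$, then $(b,\tau)\subset J$, and so $D\ge0$ almost everywhere on $(t_1,+\infty)$.

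(i) If $t_1=0$, then $(t_2-t)D(t)\ge0$ on $(0,+\infty)$. If $b<\tau$, then $(t-t_1)D(t)\ge0$ almost everywhere on $(0,+\infty)$. Each of these contradicts \eqref{eq:moments}. Hence $t_1>0$, which gives $J\subset(0,+\infty)$, and $b\ge\tau$. Let $\ell$ be the affine function which agrees with $k$ at $t_1$ and $t_2$. By convexity, $(k-\ell)D\le0$ on $(0,b]$. Thus
\[
\int_0^bt^{a-1}kD\,dt=\int_0^bt^{a-1}(k-\ell)D\,dt\le0,
\]
and the inequality is strict when $k$ is strictly convex.

(ii) Since $D(0)=0$, we have $J\subset(0,+\infty)$, and concavity gives $t_1=0$. If $b<\tau$, then $D\ge0$ almost everywhere on $(0,+\infty)$, which is impossible. So $b\ge\tau$. Finally $(k(t)-k(t_2))D(t)\le0$ on $(0,b]$, and \eqref{eq:comp} follows.
\end{proof}

We shall mostly apply this lemma to
\[
k_\rho(t)=t^{1-a}(1-\rho t)^{-n-2},\qquad\rho<1/b.
\]
For $a\ge1$ the function $\log k_\rho$ is convex on $(0,b]$. Hence $k_\rho$ is convex, and strictly so unless $a=1$ and $\rho=0$. For $a<1$ and $\rho>0$, the function $k_\rho$ is increasing.

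The next proposition is a Mahler inequality with a weight on one side only. It is the step common to both main theorems.

\begin{proposition}\label{prop:key}
Let $B$ be admissible, $a\ge1$ and $0<r<1/T'$. Then
\begin{equation}\label{eq:key}
\mu_a(B)\,r^{1-a}\Phi(r)\ge\frac{\beta_a}{(n+1)(n!)^2}\,\frac{(n+a+1)^{n+a+1}}{a^a}.
\end{equation}
If equality holds, then $B$ is a simplex; if moreover $a>1$, then $B$ has a facet in $\{t=0\}$.
\end{proposition}
\begin{proof}
Let $\alpha,b$ be given by Lemma \ref{lem:comp}(i) for $V=W$. Since $r<1/T'\le T\le b$, the number $\lambda=r/b$ belongs to $(0,1)$. Define $\rho$ by
\[
1-\rho b=\frac{1-\lambda}{(n+1)\lambda}.
\]
Then $\rho<1/b\le1/T$ and $1-r\rho=\frac{n+2}{n+1}(1-\lambda)$. By \eqref{eq:comp} for $k=k_\rho$ and by \eqref{eq:cone1},
\begin{equation}\label{eq:Wbound}
\int_0^T\frac{W(t)}{(1-\rho t)^{n+2}}dt\le\frac{\alpha r}{1-\lambda}.
\end{equation}
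We insert this in Lemma \ref{lem:proj} and use the identity
\begin{equation}\label{eq:MM}
\left(\frac{n+1}{n+2}\right)^{n+2}M_{n+1}=\frac{M_n}{n+1}.
\end{equation}
This gives $\alpha r(1-\lambda)^{n+1}\Phi(r)\ge M_n/(n+1)$. Since $\mu_a(B)=\beta_a\alpha(r/\lambda)^a$, it follows that
\[
\mu_a(B)\,r^{1-a}\Phi(r)\ge\frac{\beta_aM_n}{(n+1)\,\lambda^a(1-\lambda)^{n+1}}.
\]
The maximum of $\lambda^a(1-\lambda)^{n+1}$ on $(0,1)$ is $a^a(n+1)^{n+1}/(n+a+1)^{n+a+1}$, and \eqref{eq:key} follows.

In case of equality, $B$ is a simplex by Lemma \ref{lem:proj}, and \eqref{eq:Wbound} is an equality. If $a>1$, this forces $W=v_{\alpha,b}$ almost everywhere on $(0,+\infty)$. The section function of a polytope is continuous on $[0,T]$, so $W(0)=\alpha>0$.
\end{proof}

For the equality cases, we recall a classical formula. If the origin has barycentric coordinates $\lambda_0,\dots,\lambda_n>0$ in a simplex $\Sigma\subset\R^n$, then
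\begin{equation}\label{eq:simplex}
|\Sigma||\Sigma^\circ|=\frac1{(n!)^2\,\lambda_0\cdots\lambda_n}.
\end{equation}

\section{Proof of the inequalities for $s>0$.}
We begin with the geometric form of Theorem \ref{th:pos}.

\begin{theorem}\label{th:down}
Let $B$ be admissible and down-closed, and let $a\ge1$. Then
\begin{equation}\label{eq:down}
\mu_a(B)\mu_a(B^\circ)\ge\left(\frac{\beta_a}{n!}\right)^2\frac{(n+a+1)^{n+a+1}}{(a+1)^{a+1}}.
\end{equation}
Equality holds if and only if $B=\conv(\Sigma\times\{0\},(v_0,T))$, where $T>0$ and $\Sigma=\conv(v_0,\dots,v_n)$ is a simplex with $(a+1)v_0+v_1+\cdots+v_n=0$.
\end{theorem}
\begin{proof}
Let $\alpha',b'$ be given by Lemma \ref{lem:comp}(i) for $V=H$. Set $\theta=a/(a+1)$ and $r=\theta/b'<1/T'$. Since $B$ is down-closed, for $u\le0$ one has $(y,u)\in B^\circ$ if and only if $(y,0)\in B^\circ$. Hence $H(u)=H(0)\le\alpha'$ for $u\le0$. For $u>0$ we use \eqref{eq:comp} with $k=k_r$, and then \eqref{eq:cone1}. We obtain
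\begin{equation}\label{eq:Phidown}
\Phi(r)\le\frac{\alpha'}{(n+1)r}+\frac{\alpha'b'}{(n+1)(1-\theta)}=\frac{\alpha'}{(n+1)r(1-\theta)}.
\end{equation}
As $\mu_a(B^\circ)=\beta_a\alpha'b'^a$, this reads
\[
r^{1-a}\Phi(r)\le\frac{\mu_a(B^\circ)}{(n+1)\beta_a\,\theta^a(1-\theta)}=\frac{\mu_a(B^\circ)}{(n+1)\beta_a}\,\frac{(a+1)^{a+1}}{a^a}.
\]
Together with Proposition \ref{prop:key}, this proves \eqref{eq:down}.

Assume that equality holds. Then $B$ is a simplex. Being down-closed and admissible, it has a facet $\Sigma\times\{0\}$ with $0$ interior to $\Sigma$, and its remaining vertex is $(v_0,T)$ for some $v_0\in\Sigma$. A dilation of the last coordinate does not change the left-hand side of \eqref{eq:down}, so we may take $T=1$. Then
\[
B^\circ=\{(y,u);\ y\in\Sigma^\circ,\ u\le1-\langle v_0,y\rangle\}.
\]
Since $k_r$ is strictly convex, equality in \eqref{eq:Phidown} gives $H=v_{\alpha',b'}$ on $[0,T')$. Hence, as $u\to0^+$,
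\[
|\{y\in\Sigma^\circ;\ 1-\langle v_0,y\rangle<u\}|=H(0)-H(u)\sim\frac{n\alpha'}{b'}\,u.
\]
The left-hand side is $o(u)$ unless $\{y\in\Sigma^\circ;\ \langle v_0,y\rangle=1\}$ is a facet of $\Sigma^\circ$. So $v_0$ is a vertex of $\Sigma$.

It remains to compute the product when $v_0$ is a vertex of $\Sigma$ and $T=1$. Let $v_1,\dots,v_n$ be the other vertices, and write $0=\sum\lambda_iv_i$ with $\lambda_i>0$ and $\sum\lambda_i=1$. The affine function $1-\langle v_0,\cdot\rangle$ vanishes on a facet of $\Sigma^\circ$ and equals $1/\lambda_0$ at the opposite vertex. Thus $W(t)=|\Sigma|(1-t)_+^n$ and $H(u)=|\Sigma^\circ|(1-\lambda_0u)_+^n$ for $t,u\ge0$. By \eqref{eq:simplex}, for every $a>0$,
\begin{equation}\label{eq:tent}
\mu_a(B)\mu_a(B^\circ)=\left(\frac{\beta_a}{n!}\right)^2\frac1{\lambda_0^{a+1}\lambda_1\cdots\lambda_n}.
\end{equation}
By the weighted arithmetic-geometric mean inequality, this equals the right-hand side of \eqref{eq:down} if and only if $\lambda_0/(a+1)=\lambda_1=\cdots=\lambda_n$.
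\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:pos}]
Here $a=m=1/s\ge1$. By \eqref{eq:dictionary} and \eqref{eq:down},
\[
P_s(g)\ge\frac{(m+n+1)^{m+n+1}}{m^n(m+1)^{m+1}\pi_n(s)^2},
\]
which is \eqref{eq:pos}. Equality means that $f$ is almost everywhere an affine function on a simplex $\Sigma$ as in Theorem \ref{th:down}, vanishing on the facet opposite to $v_0$. After a linear map, $v_0=(-1,\dots,-1)$ and $v_i=v_0+(m+n+1)e_i$, where $(e_i)$ is the canonical basis of $\R^n$. Then $f$ is a multiple of $m+1-\sum x_i=m(1+s-s\sum x_i)$.
\end{proof}

For $s>1$ we interpolate between $a=0$ and $a=1$. The interpolation inequality \eqref{eq:interp} below is a case of Borell's theorem \cite{Bo1}.

\begin{proposition}\label{prop:large}
Let $s>1$, and let $c$ be the right-hand side of \eqref{eq:pos}. The infimum of $P_s(g)$ over the $s$-concave functions on $\R^n$ with $0<\int g<+\infty$ lies between $0.91\,c$ and $c$.
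\end{proposition}
\begin{proof}
The upper bound follows from \eqref{eq:tent}. For the lower bound, let $a=1/s<1$ and let $B$ be admissible and down-closed, with base $K\times\{0\}$. Then $W(0)=|K|$ and $H(0)=|K^\circ|$. Apply Lemma \ref{lem:comp}(ii) to $W$, with the exponent $1$ in place of $a$ and with $k(t)=-t^{a-1}$. We get $(n+1)\mu_1(B)=|K|b$ and
\begin{equation}\label{eq:interp}
\mu_a(B)\ge\beta_a|K|b^a=\beta_a|K|^{1-a}\big((n+1)\mu_1(B)\big)^a.
\end{equation}
The same holds for $B^\circ$ and $K^\circ$. We multiply the two inequalities, and use Theorem \ref{th:mahler} for $K$ and Theorem \ref{th:down} for the exponent $1$. By convexity of $x\log x$,
\[
\mu_a(B)\mu_a(B^\circ)\ge\left(\frac{\beta_a}{n!}\right)^2\frac{(n+1)^{(n+1)(1-a)}(n+2)^{(n+2)a}}{4^a}\ge\left(\frac{\beta_a}{n!}\right)^2\frac{(n+a+1)^{n+a+1}}{4^a}.
\]
This is the right-hand side of \eqref{eq:down} multiplied by $(a+1)^{a+1}4^{-a}\ge4e^{-4/e}>0.91$.
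\end{proof}

\section{Proof of the inequalities for $-\frac1n<s<0$.}
In this section $m=n+a$. The body $B$ need not be down-closed, so $H$ is no longer constant on $(-\infty,0]$. The next lemma replaces \eqref{eq:Phidown}, and it holds for every $a>0$.

\begin{lemma}\label{lem:dual}
Let $B$ be admissible and $a>0$. There exists $r\in(0,1/T')$ such that
\[
r^{1-a}\Phi(r)\le\frac{\mu_a(B^\circ)}{(n+1)\beta_a}\,\frac{(m+1)^{m+1}}{m^m}.
\]
If $B$ is a simplex and equality holds for this $r$, then the origin is a vertex of $B$.
\end{lemma}
\begin{proof}
Let $\alpha',b'$ be given by Lemma \ref{lem:comp} for $V=H$, using (i) if $a\ge1$ and (ii) if $a<1$. Set $\theta=m/(m+1)$ and $r=\theta/b'$. In both cases \eqref{eq:comp} applies to $k_r$, and $H\le v_{\alpha',b'}$ on $(-\infty,0]$. By \eqref{eq:cone2},
\[
r^{1-a}\Phi(r)\le\frac{r^{1-a}\alpha'b'}{(n+1)(1-\theta)\theta^{n+1}}=\frac{\alpha'b'^a}{(n+1)\,\theta^m(1-\theta)},
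\]
which is the stated inequality.

In case of equality, $H=v_{\alpha',b'}$ on $(-\infty,0)$, so $H(-R)/R^n$ has a positive limit as $R\to+\infty$. This ratio is the volume of $\{y;\ \langle x,y\rangle-t\le1/R,\ \forall(x,t)\in B\}$. These bounded sets decrease to $\{y;\ \langle x,y\rangle-t\le0,\ \forall(x,t)\in B\}$, which therefore has positive volume. Hence the normal cone of $B$ at the origin has non-empty interior, and the origin is a vertex.
\end{proof}

\begin{theorem}\label{th:general}
Let $B$ be admissible, $a>0$ and $m=n+a$. Then
\[
\mu_a(B)\mu_a(B^\circ)\ge
\begin{cases}
\left(\dfrac{\beta_a}{n!}\right)^2\dfrac{m^m}{a^a}&\hbox{if }a\ge1,\\[4mm]
\dfrac{\beta_aM_n}{m}&\hbox{if }a<1.
\end{cases}
\]
If equality holds, then $B$ is a simplex with a vertex at the origin. In addition, it has a facet in $\{t=0\}$ if $a>1$, and a facet in $\{t=T\}$ if $a<1$.
\end{theorem}
\begin{proof}
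Let $r$ be given by Lemma \ref{lem:dual}. For $a\ge1$, all the assertions follow by combining that lemma with Proposition \ref{prop:key}.

Let $a<1$. Since $0\in B$, there is a function $f:\R^n\to(0,+\infty]$ such that, for $t>0$, one has $(tx,t)\in B$ if and only if $t\le1/f(x)$. Then $\int f^{-m}=m\,\mu_a(B)$ and, for $\delta>0$,
\[
\int_0^T\frac{W(t)}{(1+\delta t)^{n+2}}dt=\int_{\R^n}\int_0^{1/f(x)}\frac{t^n\,dt}{(1+\delta t)^{n+2}}dx=\frac1{n+1}\int_{\R^n}\frac{dx}{(f(x)+\delta)^{n+1}}.
\]
Since $m+(1-a)=n+1$, the weighted arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
\left(\frac{f+\delta}{n+1}\right)^{n+1}\ge\left(\frac fm\right)^m\left(\frac\delta{1-a}\right)^{1-a}.
\end{equation}
We choose $\delta=\frac{1-a}{(m+1)r}$. Then $1+r\delta=\frac{n+2}{m+1}$ and
\[
\int_0^T\frac{W(t)}{(1+\delta t)^{n+2}}dt\le\frac{m^{m+1}\big((m+1)r\big)^{1-a}}{(n+1)^{n+2}}\,\mu_a(B).
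\]
Lemma \ref{lem:proj} with $\rho=-\delta$, together with \eqref{eq:MM}, yields
\[
\mu_a(B)\,r^{1-a}\Phi(r)\ge\frac{M_n}{n+1}\left(\frac{m+1}m\right)^{m+1}.
\]
By Lemma \ref{lem:dual}, $\mu_a(B)\mu_a(B^\circ)\ge\beta_aM_n/m$. In case of equality, $B$ is a simplex, and \eqref{eq:amgm} is an equality almost everywhere on $\{f<+\infty\}$. So $f$ is almost everywhere constant on this set, and $B$ is a cone with apex $0$ and a horizontal base.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:neg}]
Here $m=-1/s$ and $a=m-n=m(1+ns)$, so that $a\ge1$ if and only if $s\ge-1/(n+1)$. By \eqref{eq:dictionary}, the two bounds of Theorem \ref{th:general} become $P_s(g)\ge(m/a)^a/\pi_n(s)^2$ and $P_s(g)\ge n!M_n/\pi_n(s)$. These are the stated inequalities, and they coincide for $a=1$.

For the equality cases, it is enough to examine the admissible simplices $B=\conv(0,z_0,\dots,z_n)$ allowed by Theorem \ref{th:general}. Write $z_i=(v_i,t_i)$ and $d=|\det(z_0,\dots,z_n)|$. Admissibility gives $e=\sum p_iz_i$ with all $p_i>0$, that is,
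\[
\sum_{i=0}^np_iv_i=0,\qquad\sum_{i=0}^np_it_i=1.
\]
Let $p=\sum p_i$. The change of variables $\xi_i=p_i(1-\langle z_i,(y,u)\rangle)$ has Jacobian $d\,p_0\cdots p_n$. It maps $B^\circ$ onto $\R_+^{n+1}$, and $u=p-\sum\xi_i$. By Dirichlet's integral,
\begin{equation}\label{eq:dualsimplex}
\mu_a(B^\circ)=\frac{\beta_a}{n!}\,\frac{p^m}{d\,p_0\cdots p_n}.
\end{equation}
Multiplying $g$ by a constant replaces $B$ by a dilate, and we use this to normalize the $t_i$.

(i) Let $a>1$. We may assume that $t_0=1$ and $t_1=\cdots=t_n=0$. Then $p_0=1$ and $\mu_a(B)=d\beta_a/n!$, so
\[
\mu_a(B)\mu_a(B^\circ)=\left(\frac{\beta_a}{n!}\right)^2\frac{(1+p_1+\cdots+p_n)^{a+n}}{p_1\cdots p_n}.
\]
The last fraction equals $m^m/a^a$ if and only if $p_1=\cdots=p_n=1/a$. After a linear map, this means that $v_i=ae_i$ for $i\ge1$ and $v_0=(-1,\dots,-1)$. The corresponding function is $f(x)=1+\sum(x_i+1)/a=\frac ma(1-s\sum x_i)$ on $[-1,+\infty)^n$.

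(ii) Let $a=1$. Then $\mu_1(B)=d/(n+1)!$, and by \eqref{eq:dualsimplex} equality holds if and only if all the $p_i$ are equal. This means that the $v_i$ are the vertices of a simplex with centroid $0$, which we may take to be $\Delta$. Normalize so that $\sum t_i=n+1$. Then $t_i=1-\langle v_i,w\rangle$ for a unique $w\in\R^n$, and the conditions $t_i\ge0$ say that $w\in\Delta^\circ$. Thus $B$ is the image of $\conv(0,\Delta\times\{1\})$ under the shear $(x,t)\mapsto(x,t-\langle x,w\rangle)$. The corresponding function is $f(x)=1+\langle x,w\rangle$ on $\{\|x\|_\Delta\le1+\langle x,w\rangle\}$.

(iii) Let $a<1$. We may assume that all the $t_i$ equal $1$, so that $g=\1_\Sigma$ almost everywhere, with $\Sigma=\conv(v_0,\dots,v_n)$. Then $W(t)=|\Sigma|t^n$ and $H(t)=|\Sigma^\circ|(1-t)^n$ on $[0,1]$. Hence $\mu_a(B)\mu_a(B^\circ)=\beta_a|\Sigma||\Sigma^\circ|/m$. By \eqref{eq:simplex}, equality holds if and only if the origin is the centroid of $\Sigma$.
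\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:F}]
If $f=g^s\in\F$, then $f$ grows at least linearly, so $0<\int g<+\infty$. Moreover $t\mapsto tf(x/t)$ is non-decreasing, so $B$ is down-closed. Theorem \ref{th:down} with $a=m-n\ge1$ and \eqref{eq:dictionary} give
\[
P_s(g)\ge\frac{(m+1)^{m+1}}{m^n(a+1)^{a+1}\pi_n(s)^2},
\]
which is the stated bound. If $B$ is an extremal body of Theorem \ref{th:down}, its gauge defines a function $f(x)=\|(x,1)\|_B$ in $\F$ for which equality holds.
\end{proof}

\begin{remark}
Letting $s\to0^-$ recovers the log-concave inequality in $\R^n$, using Theorem \ref{th:mahler} only for $d=n+1$. Indeed, let $\f$ be convex with $0<\int e^{-\f}<+\infty$ and, without loss of generality, $\inf\f=0$. Take $s=-1/m$ and $g=(1+\f/m)^{-m}$. Since $\f^*$ is convex and $\f^*(0)=0$, formula \eqref{eq:polarneg} gives
\[
\int\L_sg=\frac ma\int\Big(1-\frac{\f^*}m\Big)_+^a\le\frac ma\int e^{-\frac am\f^*}\le\left(\frac ma\right)^{n+1}\int e^{-\f^*}.
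\]
As $m\to+\infty$, one has $\int g\to\int e^{-\f}$, and the constant of Theorem \ref{th:neg} tends to $e^n$. Hence $\int e^{-\f}\int e^{-\f^*}\ge e^n$.
\end{remark}

\begin{remark}
The threshold $s=1$ in Theorem \ref{th:pos} and the transition at $s=-1/(n+1)$ in Theorem \ref{th:neg} both correspond to $a=1$, below which $k_\rho$ is not convex near $0$. For $s<0$ the minimizers do change at this point. The new ones are not down-closed, so they do not compete when $s>0$. We do not know whether \eqref{eq:pos} holds for $s>1$ and $n\ge2$.
\end{remark}

\end{document}
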